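# A short proof of the spectral gap for Weil–Petersson random surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hide proved that a Weil–Petersson random surface of large genus $g$ with $O(g^\alpha)$ cusps, $\alpha<\frac12$, has no non-zero Laplace eigenvalue below $\frac14-\left(\frac{2\alpha+1}{4}\right)^2-\varepsilon$. We give a short proof, with a slightly better constant. The main difficulty is to show that non-simple closed geodesics are rare. We deduce this from the trivial bound on the number of all closed geodesics, applied to a second random surface of much smaller genus.

## 1. Introduction

Let $\mathcal M_{g,n}$ be the moduli space of finite-area hyperbolic surfaces of genus $g$ with $n$ labelled cusps. Write $\mathbb P_{g,n}$ and $\mathbb E_{g,n}$ for the Weil–Petersson probability and expectation.

**Theorem (Hide [Hi, Theorem 1.3]).** *Let $0\le\alpha<\frac12$, $n=O(g^\alpha)$ and $\varepsilon>0$. The probability that $X\in\mathcal M_{g,n}$ has a non-zero eigenvalue below $\frac14-\left(\frac{2\alpha+1}{4}\right)^2-\varepsilon$ tends to $0$ as $g\to\infty$.*

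We prove the following quantitative form.

**Theorem 1.** *Let $0\le n=o(\sqrt g)$ and $\frac14\le t<\frac12$. For large $g$,*
$$\mathbb P_{g,n}\Big[X\text{ has an eigenvalue in }\big(0,\tfrac14-t^2\big]\Big]\ \ll\ (\log g)^{104}\,g\,\Big(\frac{n+1}{g}\Big)^{4t}.$$

If $n=O(g^\alpha)$, the right side tends to $0$ for every fixed $t>\frac1{4(1-\alpha)}$. So, with probability tending to $1$, there is no non-zero eigenvalue below
$$\frac14-\Big(\frac1{4(1-\alpha)}\Big)^2-\varepsilon .$$
Since $(1-\alpha)(2\alpha+1)=1+\alpha(1-2\alpha)\ge1$, this contains Hide's theorem. The case $n=0$ is the $\frac3{16}$ theorem for closed surfaces.

### Previous results

For closed surfaces, Mirzakhani [M2] proved a uniform gap. Wu–Xue [WX] and Lipnowski–Wright [LW] reached $\frac3{16}-\varepsilon$, and Anantharaman–Monk [AM] reached $\frac14-\varepsilon$. Hide–Macera–Thomas [HMT] reproved the last result, with a rate, by the polynomial method of [CGTV].

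With cusps, Shen–Wu [SW] obtained a small uniform gap for $n=o(\sqrt g)$. There are three known routes to Hide's theorem.

- Hide's proof rests on the Wu–Xue counting theorem [WX, Theorem 4], which bounds the number of geodesics of length at most $L$ filling a surface $Y$ by $C_{\varepsilon,\chi(Y)}e^{L-(1-\varepsilon)\ell(\partial Y)/2}$. It also needs a long summation of volume products over all possible complements of $Y$.
- He–Wu–Xue [HWX] obtain the larger gap $\frac14-\big(\frac1{6(1-\alpha)}\big)^2-\varepsilon$. They add further counting theorems, inclusion–exclusion and a second-order cancellation.
- The preprints of Huang [Hu] and He–Hide–Macera–Thomas–Wu–Zhang [H+] obtain the optimal gap $\frac14-\varepsilon$ for $n=o(\sqrt g)$. They use the polynomial method and the effective volume expansions to all orders from [HMT].

### What is new

The gap in Theorem 1 is smaller than those of [HWX], [Hu] and [H+]. Our contribution is the proof. It uses no counting theorem for filling geodesics, no sum over disconnected complements, no inclusion–exclusion, and no volume asymptotics beyond the leading term.

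Closed geodesics will always be primitive and unoriented. Call one *exceptional* if it is non-simple, or simple and separating. Let $Z_L(X)$ be the number of exceptional geodesics of length at most $L$, and put
$$\delta=\frac{(n+1)^2}{g}.$$

**Theorem 2.** *Let $n=o(\sqrt g)$. For large $g$ and all integers $1\le L\le4\log g$,*
$$\mathbb E_{g,n}Z_L\ll\delta\,L^{102}e^{L}.$$

The idea is as follows. We enclose each exceptional geodesic in a subsurface with connected complement. For a fixed type of subsurface, with Euler characteristic $-m$ and $a$ cusps, the expected count is at most a constant times $\binom na g^{-m}I$. Here $I$ is a complicated integral which **does not depend on the ambient surface**.

Instead of analysing $I$, we note that it also governs random surfaces of genus $G\asymp L^2$. Such a surface has only $O(Ge^L)$ closed geodesics of length at most $L$ in total. Hence $G^{-m}I\ll Ge^L$, which is the bound we need.

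Using a trivial bound at other values of the size parameter is in the spirit of the polynomial method, but here one comparison of leading terms suffices. The surrounding strategy is known. Cancelling the constant eigenfunction against simple non-separating geodesics comes from [WX, LW]. Integrating a pre-trace inequality over a truncated surface comes from [Ga, Hi]. Adapting the length cutoff to $n$ is as in [HWX]. We prove what we need of these steps.

**Conventions.** Implied constants may depend on the sequence $n(g)$, but not on $g,L,R,t$ or $X$. The *size* of a hyperbolic surface with geodesic boundary is its area divided by $2\pi$, that is, $|\chi|$. Surfaces in $\mathcal M_{g,n}$ have size $M=2g-2+n$.

## 2. Standard tools

Besides textbook hyperbolic geometry [Bu, Iw], we use only the facts in this section. Let $V_{g,n}(x)$ be the volume of the moduli space $\mathcal M_{g,n}(x)$ of surfaces with boundary lengths $x=(x_1,\dots,x_n)$. Length $0$ means a cusp, and $V_{g,n}=V_{g,n}(0)$.

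### Mirzakhani's integration formula

We use two cases of this formula [M1, §7]. First, for $g\ge3$ and $F\ge0$,
$$\mathbb E_{g,n}\sum_{\gamma\text{ simple non-separating}}F(\ell(\gamma))=\frac12\int_0^\infty F(x)\,\frac{V_{g-1,n+2}(x,x,0)}{V_{g,n}}\,x\,dx. \tag{1}$$

A *piece* of $X$ is a connected subsurface $S$, bounded by $k\ge1$ disjoint simple closed geodesics and containing them, such that $X\setminus S$ is connected. Its *type* is $\tau=(h,k,a)$, where $h$ is its genus and $a$ its number of cusps. Its size is $m=2h-2+k+a\geq 1$, so
$$a\le m+1.$$

Let $\Phi\ge0$ be a measurable function of the isometry class of $S$. Let $\overline\Phi(x)$ be its integral over $\mathcal M_{h,k+a}(x,0)$, for $x\in\mathbb R_+^k$. Then
$$\mathbb E_{g,n}\sum_{S\text{ of type }\tau}\Phi(S)=\frac1{k!}\binom na\int_{\mathbb R_+^k}\overline\Phi(x)\,\frac{V_{g-h-k+1,\;k+n-a}(x,0)}{V_{g,n}}\,x_1\cdots x_k\,dx. \tag{2}$$

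This is often stated for functions of the boundary lengths only, but the proof is the same (compare [AM, I, §5]). Choose the cusps of $S$ and order its boundary curves. In Fenchel–Nielsen coordinates adapted to $\partial S$, the Weil–Petersson measure is the product of the measures of the two sides and of $\prod dx_i\,d\theta_i$, and the twist $\theta_i$ ranges over $[0,x_i)$. We use orbifold volumes. The other convention for one-holed tori changes (2) by a harmless bounded factor.

### Volumes

By [M2, §3], [MP, Proposition 3.1] and [NWX, Lemma 22],
$$1-C_n\frac{\sum x_i^2}{g}\ \le\ \frac{V_{g,n}(x)}{V_{g,n}}\prod_{i=1}^n\frac{x_i}{2\sinh(x_i/2)}\ \le\ 1. \tag{3}$$
The upper bound holds for all $g,n$. The lower bound holds for $g\ge1$, and we use it only for bounded $n$.

By Mirzakhani–Zograf [MZ, Theorem 1.8], there is a constant $B>0$ such that, for $n=o(\sqrt g)$,
$$V_{g,n}=\frac B{\sqrt g}\,(2g-3+n)!\,(4\pi^2)^{2g-3+n}\,\big(1+O(\delta)\big). \tag{4}$$

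Finally, $V_{h,j}\le V_{h+1,j-2}$ for $j\ge4$ [M2, Lemma 3.2]. Iterate this until $j\le3$ and apply (4). With $v(m)=(4\pi^2)^m\,m!\,m^{-3/2}$, we obtain
$$V_{h,j}\ll v(2h-2+j)\ \text{ for all }h,j,\qquad V_{g,n}\asymp v(2g-2+n)\ \text{ for }n=o(\sqrt g). \tag{5}$$

## 3. Exceptional geodesics are rare

In the next two lemmas, $X$ is any complete finite-area hyperbolic surface, of size $M$. The first is the trivial count (compare [Bu, Lemma 6.6.4]).

**Lemma 3.** *$X$ has $O(Me^L)$ closed geodesics of length at most $L$.*

*Proof.* Fix a small universal $\rho>0$. The points of injectivity radius less than $\rho$ form disjoint cusp neighbourhoods and $O(M)$ annuli. Every closed geodesic other than the cores of these annuli meets the remaining thick part.

A maximal $\rho$-separated subset of the thick part has $O(M)$ points. A closed geodesic of length at most $L$ meeting the thick part is freely homotopic to a loop of length at most $L+2\rho$ based at one of these points, say $p$. The lifts of $p$ to $\mathbb H$ are $2\rho$-separated. By comparing areas, there are $O(e^L)$ homotopy classes of such loops at $p$. ∎

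Call a piece $S$ a *hull* of a closed geodesic $\gamma\subset S$ if

- $\ell(\partial S)\le2\ell(\gamma)$, and
- each component of $S\setminus\gamma$ that meets $\partial S$ is a collar, homeomorphic to $S^1\times[0,1)$.

These conditions involve only $S$ and $\gamma$, and not the ambient surface. The area estimate in the next proof is that of [MP, NWX].

**Lemma 4.**

(a) *A closed geodesic has at most one hull of size less than $M/2$.*

(b) *Let $L<M$. An exceptional geodesic of length at most $L$ has a hull whose complement has size at least $(M-L)/(L+2)$.*

*Proof.* (a) Let $S$ be such a hull of $\gamma$, and let $U$ be the component of $X\setminus\gamma$ containing $X\setminus S$. It has more than half the area of $X$, so $\gamma$ determines it. Now $U$ is $X\setminus S$ with the collars attached. Hence $\partial S$ consists of the geodesic representatives of the loops around the non-cuspidal ends of $U$, and $S$ is the smaller side of these curves.

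(b) If $\gamma$ is simple and separating, take its smaller side. Suppose that $\gamma$ is non-simple.

Each component $U$ of $X\setminus\gamma$ is the quotient by $\pi_1(U)$ of a convex open set $\widetilde U\subset\mathbb H$, cut out by lifts of $\gamma$. If $\pi_1(U)$ is cyclic, then $U$ is a disc, a punctured disc or an annulus.

Otherwise, the closure of $\widetilde U$ contains the convex hull of the limit set of $\pi_1(U)$. This convex hull does not touch $\partial\widetilde U$. If it did, one of its boundary lines would be a lift of $\gamma$ crossed by no other lift, whereas $\gamma$ is non-simple. So $U$ consists of a convex core $W_U$ with geodesic boundary, and one annulus joining each boundary geodesic to $\gamma$. Geodesics minimise length in their homotopy classes and $\gamma$ has two sides, so
$$\sum_U\ell(\partial W_U)\le2\ell(\gamma).$$
Each $X\setminus\operatorname{int}W_U$ is connected, since all its parts are attached to $\gamma$. It is therefore a hull of $\gamma$.

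It remains to find a large $W_U$. Consider the connected surface $Y=X\setminus\bigcup_U\operatorname{int}W_U$. The geodesic $\gamma$ cuts it into discs, punctured discs and annuli, of total perimeter at most $4L$. Each of these embeds in $\mathbb H$ or in a quotient of $\mathbb H$ by a cyclic group, so its area is at most its perimeter. (Apply the divergence theorem to $-y\,\partial_y$, or to $\tanh r\,\partial_r$ in Fermi coordinates on a hyperbolic cylinder. Both fields have divergence $1$ and norm at most $1$.)

Thus $Y$ has size at most $L$, and hence at most $L+2$ boundary curves. So there are at most $L+2$ cores $W_U$, and their sizes sum to at least $M-L$. ∎

### Proof of Theorem 2

Let $\Phi(S)$ be the number of closed geodesics of length at most $L$ that have $S$ as a hull. It depends only on $L$ and the isometry class of $S$, and it vanishes if $\ell(\partial S)>2L$. Put
$$N_\tau(X)=\sum_{S\subset X\text{ of type }\tau}\Phi(S).$$
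For large $g$, Lemma 4(b) gives $Z_L\le\sum_\tau N_\tau$ on $\mathcal M_{g,n}$, where $\tau=(h,k,a)$ runs over the types whose size $m$ satisfies $M-m>50$.

**Small hulls: $m\le50$.** There are boundedly many such types. Fix one, and define
$$I=\int_{\mathbb R_+^k}\overline\Phi(x)\prod_{i=1}^k2\sinh(x_i/2)\,dx .$$
This number depends only on $\tau$ and $L$. By (2), the upper bound in (3), and (5),
$$\mathbb E_{g,n}N_\tau\ll(n+1)^a\,g^{-m}\,I\le\delta I, \tag{6}$$
where the last step uses $a\le m+1$ and $m\ge1$.

Now apply (2) **on $\mathcal M_{G,a}$ with $G=AL^2$**, where $A$ is a large absolute integer. On the support of $\overline\Phi$ we have $\sum x_i^2\le4L^2$. The complement of $S$ has genus $G-O(1)$, at most $52$ boundary curves and no cusps. So for $A$ large, the lower bound in (3) for the complement is at least $\frac12$. Together with (5), this gives
$$\mathbb E_{G,a}N_\tau\gg G^{-m}I .$$
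On the other hand, by Lemma 4(a), $N_\tau$ counts each closed geodesic at most once. By Lemma 3, $N_\tau\ll Ge^L$ everywhere on $\mathcal M_{G,a}$. Therefore
$$I\ll G^{m+1}e^L\ll L^{102}e^L .$$
By (6), the small hulls contribute $O(\delta L^{102}e^L)$.

**Large hulls: $r:=\min(m,M-m)\ge51$.** Crude bounds suffice here. By Lemma 3, $N_\tau$ is at most $O(ge^L)$ times the number of pieces of type $\tau$ with $\ell(\partial S)\le2L$. Apply (2) to this number, and use (3) and (5) on both sides of $\partial S$. Since $4\sinh^2(x/2)\le xe^x$, we get
$$\mathbb E_{g,n}N_\tau\ll ge^L\binom na\frac{v(m)\,v(M-m)}{v(M)}\;e^{2L}\frac{(2L)^k}{k!}\ \ll\ g\,e^{5L}\binom na\binom Mr^{-1}.$$

Let $b\in\{a,n-a\}$ be the number of cusps on a side of size $r$. Then $b\le r+1$ and $r\le M/2$. For large $g$ we also have $n^2\le M$, so
$$\binom na^2=\binom nb^2\le\binom{n^2}b\le\binom Mb\le M\binom Mr .$$
(For the first inequality, pair off two $b$-element sets in increasing order.) Hence
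$$\binom na\binom Mr^{-1}\le M^{1/2}\binom M{51}^{-1/2}\ll g^{-25}.$$
There are $O(g^3)$ types, and $e^{5L}\le g^{20}$. So the large hulls contribute $O(g^{3+1+20-25})=O(\delta)$. ∎

## 4. A trace inequality

Let $\kappa(z,z')$ be a bounded, compactly supported function of the distance $d(z,z')$ in $\mathbb H$. Put
$$\mathcal A\kappa(r)=e^{-r/2}\int_{\mathbb R}\kappa(i,x+ie^r)\,dx .$$
Selberg's mean value principle [Iw, §1.8] says that if $\Delta u=(\frac14-s^2)u$ on $\mathbb H$, then
$$\int_{\mathbb H}\kappa(z,z')\,u(z')\,dz'=u(z)\int_{\mathbb R}\mathcal A\kappa(r)\,e^{sr}\,dr. \tag{7}$$
Here $dz'$ is hyperbolic area.

Fix $R\ge2$ and let $\kappa$ be the indicator function of $d(z,z')\le R$. Since $\cosh d(i,x+ie^r)=\cosh r+\frac12x^2e^{-r}$, its transform is
$$q(r):=\mathcal A\kappa(r)=\sqrt{8(\cosh R-\cosh r)_+}.$$
We have $q\ll e^{R/2}$ everywhere, and $q\gg e^{R/2}$ on $[R-2,R-1]$. The function $\beta(s)=\int q(r)e^{sr}dr$ increases for $s\ge0$. Taking $u=1$ in (7) shows that $\beta(\frac12)$ is the area of a disc of radius $R$. Thus
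$$\beta(\tfrac12)\ll e^R,\qquad\beta(t)\gg e^{(1/2+t)R}\quad(0\le t\le\tfrac12). \tag{8}$$

Let $K(z,z')=\int_{\mathbb H}\kappa(z,p)\kappa(p,z')\,dp\ge0$ and $f=\mathcal AK$. Applying (7) twice gives $\int f(r)e^{sr}dr=\beta(s)^2$ for all $s$, so $f=q*q$. In particular, $f$ is even and supported in $[-2R,2R]$, and
$$0\le f\ll Re^R,\qquad\int_0^\infty2\cosh(r/2)f(r)\,dr=\beta(\tfrac12)^2. \tag{9}$$
Define
$$w(\ell)=\sum_{j\ge1}\frac{\ell\,f(j\ell)}{\sinh(j\ell/2)} .$$

**Proposition 5.** *Let $n\le g$ and $\frac14\le t<\frac12$. Let $\mathcal E\subset\mathcal M_{g,n}$ be the set of surfaces with an eigenvalue in $(0,\frac14-t^2]$. For every $X\in\mathcal M_{g,n}$,*
$$\beta(\tfrac12)^2+\tfrac34\,\beta(t)^2\,\mathbf 1_{\mathcal E}(X)\ \le\ \sum_\gamma w(\ell(\gamma))+O\big(gR^2e^R+\delta e^{2R}\big), \tag{10}$$
*where $\gamma$ runs over the closed geodesics of $X$.*

*Proof.* Write $X=\Gamma\backslash\mathbb H$. If $X\in\mathcal E$, let $u$ be a real eigenfunction of norm $1$ with eigenvalue $\frac14-s^2$, where $t\le s<\frac12$. Otherwise put $u=0$ and $s=t$.

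For fixed $z$, the function $z'\mapsto\sum_{T\in\Gamma}\kappa(z,Tz')$ on $X$ has squared norm $\sum_TK(z,Tz)$. Its inner products with $1$ and $u$ are given by (7). Bessel's inequality therefore gives
$$\frac{\beta(\frac12)^2}{\operatorname{area}X}+\beta(s)^2u(z)^2\le\sum_{T\in\Gamma}K(z,Tz). \tag{11}$$
The cusps have disjoint neighbourhoods isometric to $\{y\ge1\}/(z\mapsto z+1)$ [Bu, §4.4]. Let $D$ be $X$ with the part $y>e^8$ of each cusp removed. We integrate (11) over $D$.

*The left side.* The first term gives $\beta(\frac12)^2(1-O(n/g))=\beta(\frac12)^2-O(\delta e^{2R})$.

For the second term, let $\psi=\min(1,\frac18\log y)$ on the cusp neighbourhoods and $\psi=0$ elsewhere. Then $|\nabla\psi|\le\frac18$, and $\psi=1$ outside $D$. Hardy's inequality says that $\int_1^\infty\phi^2y^{-2}dy\le4\int_1^\infty(\phi')^2dy$ when $\phi(1)=0$. Apply it to $\psi u$ on vertical lines, and then integrate by parts:
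$$\tfrac14\|\psi u\|^2\le\|\nabla(\psi u)\|^2=(\tfrac14-s^2)\|\psi u\|^2+\|u\nabla\psi\|^2 .$$
So $\|\psi u\|^2\le\frac1{64s^2}\le\frac14$. Hence $\int_Du^2\ge\frac34$ when $X\in\mathcal E$.

*The right side.* We group $\Gamma$ into conjugacy classes and unfold each to a fundamental domain for the centraliser. Since $K\ge0$, we may enlarge the domains of integration.

The identity contributes at most $\beta(\frac12)\operatorname{area}X\ll ge^R$.

Each closed geodesic of length $\ell$ and each $j\ge1$ give two hyperbolic classes, one for each orientation. Substituting $z=y(x+i)$, we find that each class contributes at most
$$\int_{1\le y<e^\ell}K(z,e^{j\ell}z)\,dz=\ell\int_{\mathbb R}K\big(i,(e^{j\ell}-1)x+ie^{j\ell}\big)\,dx=\frac{\ell\,f(j\ell)}{2\sinh(j\ell/2)} .$$
These terms sum to $\sum_\gamma w(\ell(\gamma))$.

Each cusp and each integer $j\ne0$ give one parabolic class. In the coordinates of that cusp, the preimage of $D$ lies in $\{y\le e^8\}$. So the class contributes at most
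$$\int_0^{e^8}K(iy,iy+j)\,\frac{dy}{y^2}=\frac1{|j|}\int_{|j|e^{-8}}^\infty K(i,i+x)\,dx\le\frac{f(0)}{2|j|}.$$
The integral vanishes for $|j|\ge e^{R+8}$, because $d(i,i+x)\ge2\log x$. Hence all parabolic classes together contribute $O(nR^2e^R)$. ∎

## 5. Proof of Theorem 1

Take
$$R=\Big\lfloor2\log\frac g{n+1}\Big\rfloor,\qquad\text{so that}\qquad2R\le4\log g\quad\text{and}\quad\delta e^R\le g .$$
Let $\mathcal G$ be the event $Z_1=0$. By Theorem 2, $\mathbb P_{g,n}(\mathcal G)=1-O(\delta)$. We multiply (10) by $\mathbf 1_{\mathcal G}$ and take expectations.

**Exceptional geodesics.** On $\mathcal G$ they all have length greater than $1$. By (9), $w(\ell)\ll R^2e^{R-\ell/2}$ for $1\le\ell\le2R$, and $w(\ell)=0$ for $\ell>2R$. By Theorem 2, their contribution is
$$\ll\sum_{L=2}^{2R}R^2e^{R-L/2}\,\mathbb E_{g,n}Z_L\ \ll\ \delta R^{104}e^{2R}.$$

**Simple non-separating geodesics.** Since $w\ge0$, we may drop $\mathbf 1_{\mathcal G}$. By (4), $V_{g-1,n+2}/V_{g,n}=1+O(\delta)$. By (1) and (3), their contribution is therefore at most $1+O(\delta)$ times
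$$\int_0^\infty w(x)\,\frac{2\sinh^2(x/2)}x\,dx=\int_0^\infty f(r)\sum_{j\ge1}\frac{2\sinh^2(r/(2j))}{j\,\sinh(r/2)}\,dr .$$
The term $j=1$ of the sum is $2\sinh(r/2)\le2\cosh(r/2)$. For $j\ge2$, convexity gives $\sinh(r/(2j))\le\frac2j\sinh(r/4)$, so the $j$th term is at most $4j^{-3}\tanh(r/4)\le4j^{-3}$. By (8) and (9), the contribution is at most
$$\beta(\tfrac12)^2+O\big(R^2e^R+\delta e^{2R}\big).$$

**Conclusion.** The first term on the left of (10) contributes $\beta(\frac12)^2\,\mathbb P_{g,n}(\mathcal G)=\beta(\frac12)^2-O(\delta e^{2R})$. The two terms $\beta(\frac12)^2$ cancel, leaving
$$\beta(t)^2\,\mathbb P_{g,n}(\mathcal E\cap\mathcal G)\ll gR^2e^R+\delta R^{104}e^{2R}\ll gR^{104}e^R .$$
By (8),
$$\mathbb P_{g,n}(\mathcal E)\ll\delta+gR^{104}e^{-2tR}\ll(\log g)^{104}\,g\,\Big(\frac{n+1}g\Big)^{4t}.$$
The term $\delta=g\big(\frac{n+1}g\big)^2$ is absorbed because $4t<2$. This proves Theorem 1, and with it Hide's theorem. ∎

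## References

[AM] N. Anantharaman, L. Monk, *Friedman–Ramanujan functions in random hyperbolic geometry and application to spectral gaps*, I, arXiv:2304.02678; II, arXiv:2502.12268.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CGTV] C.-F. Chen, J. Garza-Vargas, J. Tropp, R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.

[Ga] A. Gamburd, *On the spectral gap for infinite index "congruence" subgroups of $\mathrm{SL}_2(\mathbb Z)$*, Israel J. Math. 127 (2002).

[H+] Y. He, W. Hide, D. Macera, J. Thomas, Y. Wu, H. Zhang, *Nearly optimal spectral gaps for random hyperbolic surfaces with not many cusps*, arXiv:2612.03584.

[HWX] Y. He, Y. Wu, Y. Xue, *Uniform spectral gaps for random hyperbolic surfaces with not many cusps*, arXiv:2602.08352.

[Hi] W. Hide, *Spectral gap for Weil–Petersson random surfaces with cusps*, Int. Math. Res. Not. (2023); arXiv:2107.14555.

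[HMT] W. Hide, D. Macera, J. Thomas, *Spectral gap with polynomial rate for Weil–Petersson random surfaces*, arXiv:2508.14874.

[Hu] G. Huang, *Spectral gaps near one quarter for Weil–Petersson random surfaces with growing cusp number*, arXiv:2611.01477.

[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[LW] M. Lipnowski, A. Wright, *Towards optimal spectral gaps in large genus*, Ann. Probab. 52 (2024).

[M1] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007).

[M2] M. Mirzakhani, *Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus*, J. Differential Geom. 94 (2013).

[MP] M. Mirzakhani, B. Petri, *Lengths of closed geodesics on random surfaces of large genus*, Comment. Math. Helv. 94 (2019).

[MZ] M. Mirzakhani, P. Zograf, *Towards large genus asymptotics of intersection numbers on moduli spaces of curves*, Geom. Funct. Anal. 25 (2015).

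[NWX] X. Nie, Y. Wu, Y. Xue, *Large genus asymptotics for lengths of separating closed geodesics on random surfaces*, J. Topol. 16 (2023); arXiv:2009.07538. (Lemma 22 is Lemma 20 in the early preprint.)

[SW] Y. Shen, Y. Wu, *Arbitrarily small spectral gaps for random hyperbolic surfaces with many cusps*, arXiv:2203.15681.

[WX] Y. Wu, Y. Xue, *Random hyperbolic surfaces of large genus have first eigenvalues greater than $\frac3{16}-\epsilon$*, Geom. Funct. Anal. 32 (2022); arXiv:2102.05581.
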